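\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gldim}{gldim}

\begin{document}

\title{Stillman's conjecture over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal in $\Z[x_1,\dots,x_n]$ generated by $r$ forms of
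degree at most $d$. Over a field, Ananyan and Hochster bounded the
projective dimension of such an ideal in terms of $r$ and $d$ alone.
Using Gr\"obner bases over valued fields we show that this fails over
$\Z$, already for three cubics or four quadrics, and we determine all
pairs $(r,d)$ for which it holds. We also prove that a bound does exist
once the number of distinct coefficients of the generators is fixed,
over $\Z$ and over every commutative ring of finite global dimension.
Along the way we show that the power series of bounded degree with
bounded integer coefficients form a polynomial ring over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

The length of a free resolution is one of the basic measures of the
complexity of an ideal. In this paper we study when it can be bounded
independently of the number of variables for ideals in a polynomial
ring over the integers.

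Stillman conjectured that if $I \subset S= K[x_1,\dots,x_n]$ is
generated by $r$ forms of degree at most $d$, where $K$ is a field,
then the projective dimension $\pd(S/I)$ is bounded by a function of
$r$ and $d$. Ananyan and Hochster \cite{AH} proved this by showing that
the generators lie in a \emph{small subalgebra}, generated by a regular
sequence of bounded length. Other proofs were given in \cite{ESS} and
\cite{DLL}, and explicit bounds in \cite{CLM}. The sharp bound is five
for three cubics \cite{MM}, and six for four quadrics \cite{HMMS}.

This work concerns coefficients in a field. The bounds are uniform in
the characteristic, and the underlying Noetherianity theorem holds over
$\Z$ \cite{BDD}, but this controls the reductions of an ideal of
$\Z[x_1,\dots,x_n]$ one prime at a time, and says little about its
structure modulo high powers of a prime. The conjecture is known to fail
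for exterior algebras \cite{McC} and for some nonstandard gradings
\cite{CGS}. To our knowledge it has not been decided for $\Z$, or for
any other regular coefficient ring of positive dimension.

Section~\ref{s:initial} shows that it fails for all such rings. For
every $n \geq 3$ there is an ideal $I$ in $\Z[x_1,\dots,x_n]$,
generated by a quadric, a cubic and an integer, whose quotient has
projective dimension $n+1$, the largest value possible
(Theorem~\ref{t:counter}). The idea comes from the Gr\"obner theory over
valued fields of Chan and Maclagan \cite{CM}. A $p$-adic initial ideal
has the same Hilbert function as the original ideal, and every classical
initial ideal arises in this way. A complicated degeneration can thus be
stored in the valuations of the coefficients, at no cost in degree.

Chan and Maclagan also show that the valuations in a Gr\"obner basis,
while unbounded in general, are controlled over $\Q$ by the size of the
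input coefficients \cite[Example 3.3, Proposition 3.4]{CM}. This
suggests how to repair the conjecture, which we do in
Sections~\ref{s:decomposability} and~\ref{s:small}. Polynomials with
bounded integer coefficients lie in a small subalgebra over $\Z$, whose
generators form a regular sequence in all characteristics at once
(Theorem~\ref{t:small}). It follows that over any commutative ring $A$
the projective dimension exceeds the global dimension of $A$ by at most
a function of $r$, $d$, and the \emph{number} of distinct coefficients
(Theorem~\ref{t:main}). We follow the strategy of Erman, Sam and Snowden
\cite{ESS}, and show that a suitable limit of polynomial rings is a
polynomial ring (Theorem~\ref{t:polynomial}). The new difficulty over
$\Z$ is that an element might be infinitely divisible modulo products.
We exclude this with an integer-valued test for being a sum of products
(Proposition~\ref{p:test}).

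As a consequence we obtain bounds that do not involve $n$ for torsion,
for the arithmetic Nullstellensatz, for ideal membership over $\Z$, and
for $p$-adic Gr\"obner bases; see Corollary~\ref{c:uniform}. The bounds
for the last three problems in \cite{DKS}, \cite{Asc} and \cite{CM} grow
with $n$. Unlike those bounds, ours are not explicit.

In Section~\ref{s:quadrics} we complete the answer to the original
question. A bound depending only on $r$ and $d$ exists over $\Z$ if and
only if $r \leq 2$, or $d \leq 1$, or $(r,d)=(3,2)$; see
Theorem~\ref{t:classification}.

\section{Initial Ideals}
\label{s:initial}

In this section we construct ideals with three generators of low degree
and large projective dimension. The main tool is
Proposition~\ref{p:transfer}, which reads off a projective dimension
over a valuation ring from an initial ideal.

Let $V$ be a discrete valuation ring with uniformizer $\pi$, fraction
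field $K$ and residue field $\K$, and write $S=V[x]=V[x_1,\dots,x_n]$.
The main example is $V=\Z_{(p)}$ with $\pi=p$. A bar denotes reduction
modulo $\pi$. The ring $S$ has global dimension $n+1$. The projective
dimension of a finitely generated graded $S$-module $N$ is the largest
$i$ with $\Tor_i^S(N,\K) \neq 0$. By the Koszul complex, it equals $n+1$
exactly when some nonzero element of $N$ is killed by
$\pi,x_1,\dots,x_n$.

We recall the initial ideals of \cite{CM}. For $w \in \Z^n$ and nonzero
$f=\sum c_ux^u \in K[x]$, put
$$f^w = \pi^{-W}f(\pi^{w_1}x_1,\dots,\pi^{w_n}x_n) \in S,
\qquad W=\min_u (\val(c_u)+w \cdot u).$$
The initial form $\inn_w(f) \in \K[x]$ is the reduction of $f^w$. For a
homogeneous ideal $I \subset K[x]$, the ideal $\inn_w(I) \subset \K[x]$
is generated by the initial forms of the elements of $I$. A finite
subset of $I$ whose initial forms generate $\inn_w(I)$ is a Gr\"obner
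basis with respect to $w$. If $I^w$ denotes the image of $I$ under
$x_i \mapsto \pi^{w_i}x_i$, then $\inn_w(I)$ is the image of
$I^w \cap S$ in $\K[x]$. It has the same Hilbert function as $I$; see
\cite[\S 2]{CM} or \cite[Corollary 2.4.9]{MS}. The next lemma is a form
of \cite[Remark 3.2]{CM}.

\begin{lemma} \label{l:classical}
Let $I \subset K[x]$ be a homogeneous ideal, and let $\prec$ be a term
order. There is $w \in \Z^n$ for which $\inn_w(I)$ is generated by the
same monomials as the classical initial ideal $\inn_{\prec}(I)$.
\end{lemma}

\begin{proof}
Take the reduced Gr\"obner basis of $I$ for $\prec$. Choose
$v \in \Z^n$ so that in each of its elements the leading monomial has
strictly smaller $v$-weight than the other monomials. If $w$ is a large
multiple of $v$, the initial forms of these elements are their leading
monomials. This gives one inclusion, and equality follows by comparing
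Hilbert functions.
\end{proof}

\begin{proposition} \label{p:transfer}
Let $n \geq 3$, and let $I=\langle f,g \rangle \subset K[x]$ be generated
by two nonzero forms. Suppose that $\K[x]/\inn_w(I)$ has a nonzero
element killed by $x_1,\dots,x_n$. Then for $e \gg 0$ we have
$$\pd(S/\langle f^w,g^w,\pi^e \rangle) = n+1.$$
\end{proposition}

\begin{proof}
Let $I_0=\langle f^w,g^w \rangle \subset S$ and $J=I^w \cap S$. Then $J$
is the saturation of $I_0$ by $\pi$, so $J=(I_0:\pi^e)$ for $e \gg 0$.
This gives an exact sequence
$$0 \longrightarrow S/J \xrightarrow{\ \pi^e\ } S/I_0 \longrightarrow
S/\langle f^w,g^w,\pi^e \rangle \longrightarrow 0.$$
Since $\pi$ is a nonzerodivisor on $S/J$, we have
$$\Tor_n^S(S/J,\K) \cong \Tor_n^{\K[x]}(\K[x]/\inn_w(I),\K) \neq 0.$$
On the other hand $\pd(S/I_0) \leq 2$, because $I_0$ has two generators
and $S$ is a unique factorization domain. Thus $\Tor_n^S(S/I_0,\K)=0$,
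and the long exact sequence shows that
$\Tor_{n+1}^S(S/\langle f^w,g^w,\pi^e \rangle,\K) \neq 0$.
\end{proof}

\begin{example}
Let $I=\langle x^2, xy^2+2z^3 \rangle \subset \Q[x,y,z]$, with the
$2$-adic valuation and $w=0$. The two generators have integral
combinations equal to $2xz^3$ and $4z^6$, and
$\inn_0(I)=\langle x^2,xy^2,xz^3,z^6 \rangle$. Modulo this ideal the
monomial $xyz^2$ is nonzero and is killed by all three variables. We may
take $e=2$, so $\Z[x,y,z]/\langle x^2,xy^2+2z^3,4 \rangle$ has
projective dimension four.
\end{example}

To do this in any number of variables we use a pair of forms that
reproduces itself when a variable is eliminated. Define quadrics
$b_i,c_i \in K[x_i,\dots,x_n]$ by $b_n=c_n=x_n^2$ and
$$b_i = x_i^2+c_{i+1}, \qquad c_i = x_ix_{i+1}+b_{i+1}
\qquad (1 \leq i<n).$$
The following proof computes a partial elimination ideal in the sense of
Green \cite{Gre}. The growth of lexicographic initial ideals with the
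number of variables was studied earlier by Snellman \cite{Sne}.

\begin{lemma} \label{l:socle}
Let $M_1$ be the initial ideal of $\langle b_1,x_1c_1 \rangle$ for the
lexicographic order with $x_1 \succ \dots \succ x_n$. The monomial
$x_1x_2 \cdots x_n$ does not lie in $M_1$, but its product with each
variable does.
\end{lemma}

\begin{proof}
Let $I_i=\langle b_i,x_ic_i \rangle \subset K[x_i,\dots,x_n]$, with
lexicographic initial ideal $M_i$. We prove the corresponding claim for
$x_i \cdots x_n$ and $M_i$ by descending induction on $i$. It holds for
$M_n=\langle x_n^2 \rangle$. For $i<n$ we have
$$x_ic_i-x_{i+1}b_i = x_ib_{i+1}-x_{i+1}c_{i+1}.$$
As $b_i$ is monic of degree two in $x_i$, the elements of $I_i$ of degree
at most one in $x_i$ are the remainders modulo $b_i$ of the products
$$(\alpha x_i+\beta)(x_ib_{i+1}-x_{i+1}c_{i+1}),
\qquad \alpha,\beta \in K[x_{i+1},\dots,x_n].$$
The coefficient of $x_i$ in this remainder is
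$\beta b_{i+1}-\alpha x_{i+1}c_{i+1}$, which ranges over all of
$I_{i+1}$. So for a monomial $m$ in $x_{i+1},\dots,x_n$ we have
$x_im \in M_i$ if and only if $m \in M_{i+1}$. Since also
$x_i^2 \in M_i$, the claim for $i$ follows from the claim for $i+1$.
\end{proof}

\begin{theorem} \label{t:counter}
Let $n \geq 3$. There are quadrics $b,c \in S$, whose nonzero
coefficients are powers of $\pi$, and an integer $e$, for which
\begin{align*}
\pd(S/\langle b,\, x_1c,\, \pi^e \rangle) &= n+1,\\
\pd(S[y]/\langle b,\, x_1y,\, y^2+c,\, \pi^e \rangle) &= n+2.
\end{align*}
The same holds for $S=\Z[x_1,\dots,x_n]$, with $\pi$ any prime number.
\end{theorem}

\begin{proof}
Choose $w$ by Lemma~\ref{l:classical} for the ideal
$\langle b_1,x_1c_1 \rangle$ and the lexicographic order, and put
$b=b_1^w$ and $c=c_1^w$. Then $(x_1c_1)^w=x_1c$, so the first equality
follows from Lemma~\ref{l:socle} and Proposition~\ref{p:transfer}.

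The ring $S[y]/\langle y^2+c \rangle$ is free over $S$ with basis $1,y$.
The second quotient is therefore, as an $S$-module,
$$S/\langle b,x_1c,\pi^e \rangle \ \oplus\
(S/\langle b,x_1,\pi^e \rangle)\, y.$$
By the first equality it has a nonzero element $m$ killed by
$\pi,x_1,\dots,x_n$. Since $y^2m=-cm=0$, one of $m$ and $ym$ is nonzero
and is also killed by $y$. This proves the second equality.

When $V=\Z_{(p)}$ the generators have integer coefficients. Localization
cannot increase projective dimension, and the stated values are the
global dimensions of $\Z[x]$ and $\Z[x,y]$. This gives the last claim.
\end{proof}

\begin{remark} \label{r:cubics}
The generator of degree zero is not essential. If $z$ is a new variable,
then inverting $z$ shows that the quotient by the three cubics $zb$,
$x_1c$, $\pi^ez^3$ has projective dimension at least $n+1$. In the same
way we get four quadrics. The ring $\Z$ is not essential either: a
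regular ring of positive dimension has a localization that is a discrete
valuation ring, so there is no Stillman bound over any such ring.
\end{remark}

\section{Decomposability}
\label{s:decomposability}

In this section we give a test for a series with bounded coefficients to
be a sum of products. It is applied in Section~\ref{s:small} through
Corollary~\ref{c:kappa}.

For a set $M$, let $B(M)_d$ be the group of formal sums $\sum c_ux^u$
over the monomials of degree $d$ in variables $x_i$, $i \in M$, where the
$c_u$ are integers and $\sup |c_u|<\infty$. A monomial of degree $d$ has
at most $2^d$ divisors, so $B(M)=\bigoplus_d B(M)_d$ is a graded ring.
For a graded ring $R$ we write $R_+$ for the ideal generated by the
homogeneous elements of positive degree, and call the elements of
$R_+^2$ \emph{decomposable}. The following example shows what goes wrong
when the coefficients are not bounded.

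\begin{example}
The series $\sum_{i \geq 0} 2^ix_i^2$ is a quadratic form of infinite
rank, so it is not a finite sum of products of linear series. However,
after subtracting its first $k$ terms it becomes divisible by $2^k$. Its
class modulo decomposables is thus nonzero and infinitely divisible by
two, which cannot happen in a polynomial ring over $\Z$.
\end{example}

We first treat the multilinear version of the problem. For a finite set
$E$, let $C(E)$ be the space of functions $M^E \rightarrow \Q$ that take
finitely many values. Let $X(E)$ be the set of ultrafilters on $M^E$.
With the Stone topology this is a compact, Hausdorff and totally
disconnected space. For $T \in C(E)$ and $q \in X(E)$, write $T(q)$ for
the unique value that $T$ takes on a set belonging to $q$; this is a
locally constant function of $q$. We extend it linearly to the
$\Q$-vector space $L(E)$ with basis $X(E)$.

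There are two operations on ultrafilters. For $F \subseteq E$ the
\emph{marginal} $q_F \in X(F)$ is the image of $q$ under the projection
$M^E \rightarrow M^F$; it depends continuously on $q$. For disjoint sets
$E$ and $E'$, the \emph{product} $qq' \in X(E \sqcup E')$ of
$q \in X(E)$ and $q' \in X(E')$ is defined by
$$T(qq') = \lim_{y \rightarrow q}\ \lim_{y' \rightarrow q'} T(y,y').$$
It is associative, but neither commutative nor continuous in general. We
extend it bilinearly. The two operations satisfy
\begin{equation} \label{e:marginal}
(qq')_F = q_{F \cap E}\, q'_{F \cap E'},
\end{equation}
where the unique element of $X(\emptyset)$ is a unit for the product.

\begin{definition}
For a partition $\sigma$ of $E$, let
$\Delta_{\sigma} \colon L(E) \rightarrow \bigotimes_{F \in \sigma} L(F)$
be the linear map with $\Delta_{\sigma}q=\bigotimes_{F \in \sigma} q_F$.
An element $\mu \in L(E)$ is \emph{primitive} if $\Delta_{\sigma}\mu=0$
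for all partitions $\sigma$ with two blocks. We write $P(E)$ for the
space of primitive elements.
\end{definition}

If $\tau$ refines $\sigma$ then $\Delta_{\tau}$ factors through
$\Delta_{\sigma}$, so a primitive element is killed by $\Delta_{\tau}$
whenever $\tau$ has at least two blocks. An element $T$ of
$\bigotimes_{F \in \sigma} C(F)$ can be regarded as a function on $M^E$,
and its value on $\nu \in L(E)$ is then its pairing with
$\Delta_{\sigma}\nu$. We call a function in $C(E)$ \emph{decomposable}
if it is a sum of such functions for partitions with at least two
blocks. Decomposable functions thus vanish on $P(E)$.

\begin{example}
Let $M=\N$ and $E=\{1,2\}$, so the decomposable functions are the
matrices in $C(E)$ of finite rank. If $q$ is a nonprincipal ultrafilter
containing the diagonal, then $q-q_{\{1\}}q_{\{2\}}$ is primitive. The
identity matrix takes the value one on this element.
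\end{example}

The algebra in the next two proofs is modeled on the theory of primitive
elements in cocommutative Hopf monoids; see \cite{AM}. We combine it with
a compactness argument.

\begin{lemma} \label{l:primitive}
Let $E$ be a nonempty finite set.
\begin{enumerate}
\item Let $\sigma=\{E_1,\dots,E_l\}$ be a partition of $E$, let
$\mu_i \in P(E_i)$, and let $\nu$ be the product of the $\mu_i$ in any
order. Then $\Delta_{\sigma}\nu=\mu_1 \otimes \dots \otimes \mu_l$, and
$\Delta_{\tau}\nu=0$ for every partition $\tau \neq \sigma$ with at
least $l$ blocks.
\item There are signs $\epsilon_1,\dots,\epsilon_N$ and maps
$\phi_a \colon X(E) \rightarrow X(E)$ such that the elements
$\eta(q)=\sum_{a=1}^N \epsilon_a\phi_a(q)$, for $q \in X(E)$, lie in
$P(E)$ and span it.
\item Let $\nu^{\alpha}=\sum_{a=1}^m c_aq_a^{\alpha}$ be a family of
elements of $L(E)$, with $m$ and the $c_a$ independent of $\alpha$. Fix
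an ultrafilter on the set of indices $\alpha$, and let
$\nu=\sum_a c_a \lim_{\alpha} q_a^{\alpha}$. Then
$T(\nu)=\lim_{\alpha} T(\nu^{\alpha})$ for $T \in C(E)$. If
$\Delta_{\sigma}\nu^{\alpha}=0$ for all $\alpha$, then
$\Delta_{\sigma}\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $\Delta_{\sigma}\nu$ in (1) follows from
\eqref{e:marginal}. The same identity shows that $\Delta_{\tau}\nu$ is a
multilinear function of the elements $\Delta_{\tau_i}\mu_i$, where
$\tau_i$ is the partition of $E_i$ induced by $\tau$. If
$\tau \neq \sigma$ has at least $l$ blocks, then some $\tau_i$ has at
least two blocks, so $\Delta_{\tau}\nu=0$.

For (2), define $s_F(q)=q_Fq_{E \setminus F}$ for each nonempty proper
subset $F$ of $E$. Let $\eta$ be the composition, in any fixed order, of
the operators $1-s_F$ on $L(E)$. Expanding this composition gives the
signs $\epsilon_a$ and the maps $\phi_a$. Each $s_F$ kills $P(E)$, so
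$\eta$ is the identity on $P(E)$. It remains to show that
$\Delta_{\sigma}\eta=0$ for $\sigma=\{F,E \setminus F\}$. By
\eqref{e:marginal}, the $F$-marginal of $s_G(q)$ depends only on $q_F$,
and similarly for $E \setminus F$. So if $\psi$ is any composition of
maps $s_G$, then $\Delta_{\sigma}\psi(q)$ depends only on $q_F$ and
$q_{E \setminus F}$. These two marginals are the same for $q$ and for
$s_F(q)$, so $\Delta_{\sigma}\psi(1-s_F)=0$. Expanding the factors of
$\eta$ to the left of $1-s_F$ now gives $\Delta_{\sigma}\eta=0$.

The first claim of (3) is the continuity of $T$. For the second, call
$a$ and $a'$ equivalent if
$(q_a^{\alpha})_F=(q_{a'}^{\alpha})_F$ for all $F \in \sigma$. There are
finitely many equivalence relations on $\{1,\dots,m\}$, so we get the
same one for all $\alpha$ in some set of the ultrafilter. The hypothesis
says that the $c_a$ sum to zero on each class. Equivalent indices still
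have equal marginals in the limit, so $\Delta_{\sigma}\nu=0$.
\end{proof}

\begin{proposition} \label{p:test}
Let $E$ be a nonempty finite set. A function $T \in C(E)$ is
decomposable if and only if it vanishes on $P(E)$.
\end{proposition}

\begin{proof}
Only the ``if'' direction remains. Let $L_l \subseteq L(E)$ be the common
kernel of the $\Delta_{\tau}$ for partitions $\tau$ with more than $l$
blocks. Then $L_1=P(E)$ and $L_{|E|}=L(E)$, and a function that vanishes
on $L(E)$ is zero. It therefore suffices to show that if $T$ vanishes on
$L_{l-1}$, where $2 \leq l \leq |E|$, then $T$ agrees on $L_l$ with a
decomposable function.

For each partition $\sigma$ with $l$ blocks fix an order
$E_1,\dots,E_l$ of the blocks, and define a linear form
$\Theta_{\sigma}$ on $\bigotimes_i P(E_i)$ by
$$\Theta_{\sigma}(\mu_1 \otimes \dots \otimes \mu_l)
= T(\mu_1 \cdots \mu_l).$$
Let $\nu \in L_l$. Splitting a block of $\sigma$ in two gives a partition
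with $l+1$ blocks, so $\Delta_{\sigma}\nu$ lies in $\bigotimes_i P(E_i)$.
Let $\nu_{\sigma} \in L(E)$ be its image under multiplication. By
Lemma~\ref{l:primitive}(1) we have
$\nu-\sum_{\sigma}\nu_{\sigma} \in L_{l-1}$, where the sum is over
partitions with $l$ blocks. Thus
\begin{equation} \label{e:theta}
T(\nu)=\sum_{\sigma} \Theta_{\sigma}(\Delta_{\sigma}\nu)
\qquad \text{for all } \nu \in L_l.
\end{equation}
We show that each $\Theta_{\sigma}$ is given by pairing with some
$T_{\sigma} \in \bigotimes_i C(E_i)$. By \eqref{e:theta}, $T$ then agrees
on $L_l$ with the decomposable function $\sum_{\sigma}T_{\sigma}$. Fix
$\sigma$ and write $\Theta=\Theta_{\sigma}$.

{\bf Step 1:} {\em Fixing all arguments of $\Theta$ except the $i$th gives
a linear form on $P(E_i)$ that comes from $C(E_i)$.} By
Lemma~\ref{l:primitive}(1) and \eqref{e:theta}, the value of $T$ on the
product of $\mu_1,\dots,\mu_l$ does not depend on the order of the
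factors. We may thus write it as $T(\mu_i\mu')$, where $\mu'$ is the
product of the other factors. This is the value at $\mu_i$ of the
function $y \mapsto T(y,-)(\mu')$ on $M^{E_i}$, which takes finitely many
values.

{\bf Step 2:} {\em The linear forms in Step 1 span a finite-dimensional
space.} Take the signs $\epsilon_{i1},\dots,\epsilon_{iN_i}$ given by
Lemma~\ref{l:primitive}(2) for $E_i$. For
$z_i=(q_{i1},\dots,q_{iN_i}) \in X(E_i)^{N_i}$ put
$\mu(z_i)=\sum_a \epsilon_{ia}q_{ia}$, and let $Z_i$ be the set of $z_i$
for which $\mu(z_i)$ is primitive. By Lemma~\ref{l:primitive} the set
$Z_i$ is closed, and $\mu(Z_i)$ spans $P(E_i)$. The function
$$\theta(z_1,\dots,z_l)=\Theta(\mu(z_1) \otimes \dots \otimes \mu(z_l))$$
on $Z_1 \times \dots \times Z_l$ takes finitely many values.

We claim that $\theta$ is continuous. Suppose that $z^{\alpha}$ converges
to $z$ along an ultrafilter. Expand
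$$\nu^{\alpha} := \mu(z_1^{\alpha}) \cdots \mu(z_l^{\alpha})
= \sum_{a_1,\dots,a_l} \epsilon_{1a_1} \cdots \epsilon_{la_l}\,
q^{\alpha}_{1a_1} \cdots q^{\alpha}_{la_l},$$
and let $\nu$ be the termwise limit. By parts (1) and (3) of
Lemma~\ref{l:primitive}, $\Delta_{\tau}\nu=0$ for all $\tau \neq \sigma$
with at least $l$ blocks. Since marginals are continuous,
$\Delta_{\sigma}\nu=\mu(z_1) \otimes \dots \otimes \mu(z_l)$. Hence
\eqref{e:theta} gives
$$\lim_{\alpha}\theta(z^{\alpha}) = \lim_{\alpha}T(\nu^{\alpha})
= T(\nu) = \theta(z),$$
which proves the claim.

The spaces $Z_i$ are compact, Hausdorff and totally disconnected. Each
therefore has a finite partition such that $\theta$ is constant on every
product of parts. The linear forms in Step 1 are then constant on the
image under $\mu$ of each part of $Z_i$. As $\mu(Z_i)$ spans $P(E_i)$,
they span a finite-dimensional space $W_i$.

The form $\Theta$ factors through $\bigotimes_i (P(E_i)/W_i^{\perp})$, so
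it lies in $\bigotimes_i W_i$. By Step 1 it comes from
$\bigotimes_i C(E_i)$, as required.
\end{proof}

We now use the theorem of N\"obeling \cite{Nob} that the bounded
functions from any set to $\Z$ form a free abelian group.

\begin{corollary} \label{c:kappa}
For $d \geq 1$ there is a homomorphism $\kappa$ from $B(M)_d$ to a free
abelian group whose kernel consists of the elements that are
decomposable in $B(M) \otimes \Q$.
\end{corollary}

\begin{proof}
Let $E=\{1,\dots,d\}$, and write $\partial_i=\partial/\partial x_i$. For
$f \in B(M)_d$ the function
$T_f(i_1,\dots,i_d)=\partial_{i_1} \cdots \partial_{i_d}f$ is bounded and
integer-valued. If $f$ is decomposable in $B(M) \otimes \Q$, then $T_f$
is decomposable by the Leibniz rule. The converse follows from the
identity
$$d!\,f=\sum_{i_1,\dots,i_d} T_f(i_1,\dots,i_d)\,x_{i_1} \cdots x_{i_d}.$$
Let $\kappa(f)$ be the function $q \mapsto T_f(\eta(q))$ on $X(E)$. It is
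bounded and integer-valued, and it is zero exactly when $T_f$ vanishes on
$P(E)$. The result follows from Proposition~\ref{p:test} and N\"obeling's
theorem.
\end{proof}

\section{Small Subalgebras}
\label{s:small}

In this section we prove the corrected form of Stillman's conjecture. The
\emph{height} of an integer polynomial is the largest absolute value of
its coefficients.

\subsection{Big polynomial rings}

Fix a nonprincipal ultrafilter on $\N$. A statement holds for
\emph{almost all} $j$ if it holds on a set in this ultrafilter. Let $U_d$
be the group of sequences $(f^{(j)})_{j \in \N}$ of forms of degree $d$
in $\Z[x_1,x_2,\dots]$ whose heights are bounded, where two sequences are
identified if they agree for almost all $j$. Then $U=\bigoplus_d U_d$ is
a graded ring with $U_0=\Z$. For a prime $p$, the ring $U/pU$ is the
graded ultrapower of $\F_p[x_1,x_2,\dots]$. Similarly $B(\N)/pB(\N)$ is
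the ring of all series of bounded degree over $\F_p$ in countably many
variables.

By a polynomial ring we mean one whose variables, possibly infinite in
number, are homogeneous of positive degree. If $R$ is a polynomial ring
over a field, then any homogeneous lift of a homogeneous basis of
$R_+/R_+^2$ is a set of variables. We need the following known results
over fields. The first two are due to Erman, Sam and Snowden \cite{ESS};
see also \cite{ESS2}. The third is a consequence of the regularity form
of the Ananyan--Hochster theorem \cite{AH}, which Caviglia showed to be
equivalent to the form stated in the introduction; see \cite{McS}.

\begin{theorem} \label{t:known}
\leavevmode
\begin{enumerate}
\item Let $C$ be a nonnegatively graded $\Q$-algebra with $C_0=\Q$. If
each nonzero homogeneous element of positive degree has nonzero image
under some homogeneous derivation of negative degree, then $C$ is a
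polynomial ring.
\item For each prime $p$, both $B(\N)/pB(\N)$ and $U/pU$ are polynomial
rings over $\F_p$.
\item The syzygies of $r$ forms of degree at most $d$ over a field are
generated in degrees bounded by a function of $r$ and $d$.
\end{enumerate}
\end{theorem}

The next lemma lets us apply Corollary~\ref{c:kappa} to subrings of
$B(M)$. Related descent results appear in \cite{Sno} and \cite{BDLS}.

\begin{lemma} \label{l:descent}
Let $D$ be a graded $\Q$-subalgebra of $C=B(M) \otimes \Q$ that is closed
under all $\partial_i$. Then $D_+/D_+^2 \rightarrow C_+/C_+^2$ is
injective.
\end{lemma}

\begin{proof}
The ring $C$ is a polynomial ring by Theorem~\ref{t:known}(1). Assume that
the map is injective in degrees less than $d$. We can then choose a set of
variables $G \sqcup G'$ for $C$ such that $G \subset D$ generates $D$ in
degrees less than $d$. Let $f \in D_d$ be decomposable in $C$, so $f$ is a
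polynomial in variables of degree less than $d$. It suffices to show that
no variable in $G'$ occurs in $f$.

Otherwise let $h \in G'$ be such a variable of largest degree, and let
$\delta$ be the partial derivative of $C$ with respect to $h$. Let $g$ be
any variable that occurs in $f$. Then $\partial_i\delta g=0$, as
$\delta g$ is constant. Also $\delta\partial_ig=0$, because
$\partial_ig$ lies in $\Q[G]$ if $g \in G$, and has degree less than
$\deg(h)$ if $g \in G'$. The derivation
$\partial_i\delta-\delta\partial_i$ therefore kills $f$. Since
$\partial_if \in D_{d-1} \subset \Q[G]$, we get
$\partial_i\delta f=\delta\partial_if=0$ for all $i$. As $\delta f$ is
homogeneous of positive degree, this forces $\delta f=0$, contradicting
the choice of $h$.
\end{proof}

\begin{theorem} \label{t:polynomial}
Let $R$ be $B(\N)$ or $U$. Then each graded piece of $R_+/R_+^2$ is a free
abelian group, and $R$ is the polynomial ring over $\Z$ on any
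homogeneous lift of bases of these groups.
\end{theorem}

\begin{proof}
We first note that $R$ is a graded subring of some $B(M)$ that is closed
under all $\partial_i$. For $R=U$ take $M$ to be the ultrapower of the set
of indices of the variables, so an element $i \in M$ is represented by a
sequence of indices $i^{(j)}$. Send $(f^{(j)})$ to the series in which the
coefficient of $x_{i_1} \cdots x_{i_d}$ is the coefficient of
$x_{i_1^{(j)}} \cdots x_{i_d^{(j)}}$ in $f^{(j)}$ for almost all $j$. This
is well defined because the heights are bounded. It respects products,
since the equalities among $i_1,\dots,i_d$ are the same as those among
$i_1^{(j)},\dots,i_d^{(j)}$ for almost all $j$. It is injective, as we see
by choosing a monomial from each nonzero $f^{(j)}$. Finally, $\partial_i$
takes the image of $(f^{(j)})$ to the image of
$(\partial_{i^{(j)}}f^{(j)})$.

Write $Q_d$ for the degree $d$ part of $R_+/R_+^2$. We prove that $Q_d$ is
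free by induction on $d$. Let $G$ be a homogeneous lift of bases of
$Q_1,\dots,Q_{d-1}$, so $G$ generates $R$ in degrees less than $d$. By
Theorem~\ref{t:known}(2), the image of $G$ in $R/pR$ is algebraically
independent for every prime $p$.

Suppose that $f \in R_d$ and that $pf$ is decomposable. Then
$pf=\Phi(G)$ for an integer polynomial $\Phi$ that is homogeneous of
weighted degree $d$. Reducing modulo $p$ shows that $p$ divides $\Phi$.
As $R$ is torsion-free, $f=(\Phi/p)(G)$ is decomposable. Thus $Q_d$ is
torsion-free.

The homomorphism $\kappa$ of Corollary~\ref{c:kappa} induces a map from
$Q_d$ to a free abelian group. If $\kappa(f)=0$, then $f$ is decomposable
in $B(M) \otimes \Q$, and hence in $R \otimes \Q$ by
Lemma~\ref{l:descent}. The class of $f$ in $Q_d$ is then torsion, so it is
zero. Thus $Q_d$ is a subgroup of a free abelian group, and so is free.

A homogeneous lift of bases of all the $Q_d$ generates $R$. It is
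algebraically independent, because a relation whose coefficients have no
common factor would give a nonzero relation in $R/2R$.
\end{proof}

\begin{remark}
The bound on the coefficients is needed already in degree one, as the
group of all integer sequences is not free. The ring $B(\N)$ contains the
ring of quasisymmetric functions, which Hazewinkel \cite{Haz} showed to be
a polynomial ring over $\Z$.
\end{remark}

\subsection{Uniform bounds}

To return to finitely many variables we must handle all primes at the
same time.

\begin{lemma} \label{l:allprimes}
Let $g_1,\dots,g_t \in \Z[x_1,\dots,x_n]$ be forms of positive degree at
most $d$ and height at most $H$.
\begin{enumerate}
\item There is a number $N$, depending only on $t$, $d$ and $H$, such that
if the $g_a$ form a regular sequence modulo one prime, then they do so
modulo every prime $p>N$.
\item If the $g_a$ form a regular sequence modulo every prime, then they
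are algebraically independent, and $\Z[x]$ is a free module over
$\Z[g_1,\dots,g_t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be an $n \times t$ matrix of indeterminates, and let
$\rho \in \Z[Y]$ be the resultant of the forms $g_1(Yv),\dots,g_t(Yv)$ in
the variables $v=(v_1,\dots,v_t)$. Over an algebraically closed field, the
$g_a$ form a regular sequence if and only if their zero set meets some
$t$-dimensional linear subspace only at the origin. They are thus a regular
sequence modulo $p$ if and only if $\rho \not\equiv 0 \pmod p$.

The degree of $\rho$ is at most $td^t$, so each of its monomials involves
at most $td^t$ rows of $Y$. The coefficient of such a monomial does not
change if we set the variables $x_i$ belonging to the other rows equal to
zero. There are finitely many $t$-tuples of forms of degree at most $d$
and height at most $H$ in $td^t$ variables. The height of $\rho$ is
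therefore at most some $N$ depending only on $t$, $d$ and $H$, which
proves (1).

For (2), let $A=\Z[x]/\langle g_1,\dots,g_t \rangle$. The Hilbert series
of $A/pA$ is $\prod_a (1-z^{\deg g_a})/(1-z)^n$ for every $p$, so each
graded piece of $A$ is a free abelian group. Lift a homogeneous basis of
$A$ to $\Z[x]$, and send $y_a$ to $g_a$. This gives a map of graded
modules $\Z[y_1,\dots,y_t] \otimes A \rightarrow \Z[x]$, which is
surjective by induction on the degree. In each degree both sides are free
abelian groups of the same finite rank, so it is an isomorphism.
\end{proof}

\begin{theorem} \label{t:small}
For all $r$, $d$ and $H$ there is a number $s=s(r,d,H)$ with the following
property. Let $f_1,\dots,f_r \in \Z[x_1,\dots,x_n]$ have degree at most
$d$ and height at most $H$. Then there are forms
$g_1,\dots,g_t \in \Z[x_1,\dots,x_n]$ of positive degree at most $d$, and
polynomials $F_1,\dots,F_r \in \Z[y_1,\dots,y_t]$, such that:
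\begin{enumerate}
\item $f_i=F_i(g_1,\dots,g_t)$ for $1 \leq i \leq r$;
\item the $g_a$ are algebraically independent, and $\Z[x_1,\dots,x_n]$ is
a free module over $\Z[g_1,\dots,g_t]$;
\item the number $t$ and the heights of all $g_a$ and $F_i$ are at most
$s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose not. For each $j$ choose $f_1^{(j)},\dots,f_r^{(j)}$ in
$\Z[x_1,\dots,x_{n_j}]$ for which the conclusion fails with $s=j$. These
define elements $f_1,\dots,f_r$ of $U$. They lie in the subring $U'$ of
sequences whose $j$th term involves only $x_1,\dots,x_{n_j}$. Setting the
other variables to zero is a graded retraction $U \rightarrow U'$, so
$U'_+/(U'_+)^2$ is a graded direct summand of $U_+/U_+^2$. By
Theorem~\ref{t:polynomial} we can thus choose variables for $U$ of which a
subset generates $U'$. Finitely many of them, say $g_1,\dots,g_t \in U'$
of degree at most $d$, suffice to write $f_i=F_i(g_1,\dots,g_t)$ for all
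$i$. Represent $g_a$ by forms $g_a^{(j)} \in \Z[x_1,\dots,x_{n_j}]$ of
bounded height. Then (1) holds for $f^{(j)}$ and $g^{(j)}$ for almost all
$j$, and (3) holds with $s=j$ for all large $j$.

Fix a prime $p$. We claim that $g_1^{(j)},\dots,g_t^{(j)}$ is a regular
sequence modulo $p$ for almost all $j$. If not, there is an index $a$ such
that for almost all $j$ some form $u^{(j)}$ over $\F_p$ satisfies
$$u^{(j)}g_a^{(j)} \in \langle g_1^{(j)},\dots,g_{a-1}^{(j)} \rangle,
\qquad u^{(j)} \notin \langle g_1^{(j)},\dots,g_{a-1}^{(j)} \rangle.$$
By Theorem~\ref{t:known}(3) we may take the $u^{(j)}$ of bounded degree, so
they define an element of $U/pU$. This element shows that $g_a$ is a
zerodivisor modulo $g_1,\dots,g_{a-1}$ in $U/pU$. That is impossible, as
these are distinct variables of a polynomial ring.

Now take $N \geq 2$ as in Lemma~\ref{l:allprimes}(1), which does not depend
on $j$, and apply the claim to the finitely many primes $p \leq N$. For
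almost all $j$ the $g_a^{(j)}$ are then a regular sequence modulo every
prime, so (2) holds by Lemma~\ref{l:allprimes}(2). This contradicts the
choice of the $f_i^{(j)}$.
\end{proof}

\begin{example}
For $n \geq 2$ the forms $f_1=\sum x_i$ and $f_2=\sum x_i^2$ are a regular
sequence over $\Q$ but not modulo two, so $\Z[f_1,f_2]$ does not satisfy
(2). We may instead take $g_1=f_1$ and $g_2=\sum_{i<j}x_ix_j$, for which
$f_2=g_1^2-2g_2$.
\end{example}

Because the subalgebra in Theorem~\ref{t:small} is defined over $\Z$, it
can be used with any coefficient ring. We write $\gldim(A)$ for the global
dimension of $A$.

\begin{theorem} \label{t:main}
Let $A$ be a commutative ring, and let $I \subseteq A[x_1,\dots,x_n]$ be
generated by $r$ polynomials of degree at most $d$ in which at most $h$
distinct nonzero coefficients occur. Then
$$\pd(A[x_1,\dots,x_n]/I) \leq \gldim(A)+s(rh,d,1).$$
\end{theorem}

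\begin{proof}
Write the generators as $f_i=\sum_{k=1}^h a_kf_{ik}$, where $a_k \in A$ and
the coefficients of the $f_{ik}$ are zero or one. Apply
Theorem~\ref{t:small} to the $rh$ polynomials $f_{ik}$, and tensor with
$A$. We find that $A[x]$ is a free module over a subring
$A[g] \cong A[y_1,\dots,y_t]$ containing the $f_i$, with
$t \leq s(rh,d,1)$. By the Hilbert syzygy theorem
$A[g]/\langle f_1,\dots,f_r \rangle$ has a projective resolution of length
at most $\gldim(A)+t$. Tensoring it with $A[x]$ gives a projective
resolution of $A[x]/I$.
\end{proof}

The three generators in Theorem~\ref{t:counter} have $2n+1$ terms in
total, so any bound of this kind must grow at least linearly with $h$. If
we fix the height, many more invariants are bounded.

\begin{corollary} \label{c:uniform}
For all $r$, $d$ and $H$ there is a positive integer $N$ such that the
following hold for every $n$ and every ideal
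$I=\langle f_1,\dots,f_r \rangle$ in $\Z[x_1,\dots,x_n]$ whose generators
have degree at most $d$ and height at most $H$.
\begin{enumerate}
\item The torsion subgroup of $\Z[x]/I$ is killed by $N$. In particular, if
the $f_i$ have no common complex zero then $N \in I$.
\item If $f_r \in \langle f_1,\dots,f_{r-1} \rangle$, then
$f_r=\sum_{i<r}a_if_i$ with $a_i \in \Z[x]$ of degree and height at most
$N$.
\item If the $f_i$ are homogeneous and $p \nmid N$, then $I\F_p[x]$ and
$I\Q[x]$ have the same graded Betti numbers.
\item If the $f_i$ are homogeneous, then there is a set of at most $N$
integer forms, of degree and height at most $N$, that is a Gr\"obner basis
for $I\Q[x]$ with respect to $w=0$ for every $p$-adic valuation.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:small}, and give $y_a$ the degree of $g_a$. Since the
$g_a$ are algebraically independent forms, each $F_i$ has degree at most
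$d$, and is homogeneous if $f_i$ is. There are thus finitely many
possibilities for the graded ring $\Z[y]$ together with $F_1,\dots,F_r$.
Put $I_0=\langle F_1,\dots,F_r \rangle \subseteq \Z[y]$. Note that
substituting the $g_a$ into a fixed polynomial gives a polynomial whose
degree and height are bounded independently of $n$.

By freeness, $\Z[x]/I$ is a direct sum of copies of $\Z[y]/I_0$. This
bounds the exponent of its torsion. If there is no common zero then the
class of $1$ is torsion by the Nullstellensatz, which proves (1). By
faithful flatness, the hypothesis of (2) implies that
$F_r \in \langle F_1,\dots,F_{r-1} \rangle$, and we substitute the $g_a$
into a fixed expression for $F_r$. For (3), a minimal free resolution over
$k[y]$, for $k$ a field, extends to a minimal free resolution over $k[x]$.
For each $I_0$ the Betti numbers over $\F_p$ and over $\Q$ differ for only
finitely many $p$.

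For (4), fix homogeneous generators of $J_0=I_0\Q[y] \cap \Z[y]$. The group
$\Z[x]/J_0\Z[x]$ is torsion-free, so their images generate
$J=I\Q[x] \cap \Z[x]$. The $p$-adic initial ideal $\inn_0(I\Q[x])$ is the
image of $J$ in $\F_p[x]$. The reduction of each generator is either zero
or its initial form, so these generators are a Gr\"obner basis.
\end{proof}

\section{Three Quadrics}
\label{s:quadrics}

In this section we return to arbitrary coefficients, and treat the one
nontrivial case that Theorem~\ref{t:counter} leaves open. We use two facts
about divisor class groups, both of which can be found in \cite{Fos}. The
first is the Klein--Nagata theorem: if $f$ is a quadratic form of rank at
least five over a field $K$ of characteristic zero, then
$K[x]/\langle f \rangle$ is a unique factorization domain. The second is
that if $R$ is a normal Noetherian domain and $R[1/\pi]$ is a unique
factorization domain, then the class group of $R$ is generated by the
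height one primes containing $\pi$. We have not tried to optimize the
constant below.

\begin{proposition} \label{p:quadrics}
If $I \subset \Z[x_1,\dots,x_n]$ is generated by three forms of degree at
most two, then $\pd(\Z[x]/I) \leq 17$.
\end{proposition}

\begin{proof}
As in Remark~\ref{r:cubics} we may assume that the generators are quadrics.
After localizing at a prime and making a faithfully flat extension, we may
replace $\Z$ by a complete discrete valuation ring $V$ of characteristic
zero with algebraically closed residue field. We use the notation of
Section~\ref{s:initial}.

We may assume that the generators span a $V$-module of rank three. By the
Smith normal form, $I=\pi^a\langle f,\pi^bg,\pi^bh \rangle$, where
$\overline{f}$ and $\overline{g}$ are linearly independent. The factor
$\pi^a$ does not affect the projective dimension. Multiplication by
$\pi^b$ embeds $S/\langle f,g,h \rangle$ in
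$S/\langle f,\pi^bg,\pi^bh \rangle$ with quotient
$S/\langle f,\pi^b \rangle$, so we may assume that
$I=\langle f,g,h \rangle$. Put $L=(\langle f,g \rangle : h)$. From the exact
sequence
$$0 \rightarrow S/L \rightarrow S/\langle f,g \rangle \rightarrow S/I
\rightarrow 0$$
we get $\pd(S/I) \leq \max(2,\pd(S/L)+1)$.

Replacing $f$ by $f+\lambda g$ for a suitable $\lambda \in V$, we arrange
two things. First, the rank of $f$ over $K$ is at least that of $g$.
Second, if $\overline{f}$ and $\overline{g}$ have a common factor, then
$\overline{f}$ is a product of two independent linear forms. There are now
three cases.

{\bf Case 1:} {\em $f$ has rank at least five, and $\overline{f}$,
$\overline{g}$ are coprime.} Here $\pi$ is a nonzerodivisor modulo
$\langle f,g \rangle$, and so modulo $L$. Thus $L=LK[x] \cap S$. By unique
factorization $LK[x]=\langle f,u \rangle$, where $u$ is a form dividing $g$
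modulo $f$. If $u$ has degree zero or two, then $L$ is $S$ or
$\langle f,g \rangle$. If $u$ is linear we may take it to be a variable of
$S$. Then $L=\langle u,f' \rangle$, where $f'$ is obtained from $f|_{u=0}$
by dividing by the largest possible power of $\pi$. In all cases
$\pd(S/L) \leq 2$.

{\bf Case 2:} {\em $f$ has rank at least five, and $\overline{f}$,
$\overline{g}$ have a common factor.} Choose coordinates with
$\overline{f}=x_1x_2$. The restriction of $f$ to the first two coordinates
is a nonsingular binary form over $V$, so it splits off as an orthogonal
summand, and it factors by Hensel's lemma. We may thus write
$f=x_1x_2-\pi^kF$, where $k \geq 1$, $F \in V[x_3,\dots,x_n]$ and
$\overline{F} \neq 0$.

The domain $R=S/\langle f \rangle$ is normal, since $R[1/\pi]$ is a unique
factorization domain and $R/\pi R$ is reduced. Its class group is generated
by $P_1=\langle \pi,x_1 \rangle$ and $P_2=\langle \pi,x_2 \rangle$, and the
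sum of these two classes is zero. The divisorial ideal
$L/\langle f \rangle=(gR:h)$ is therefore isomorphic to a symbolic power
$P_i^{(m)}$ with $m \geq 0$. Now $S$ is free over the polynomial subring
$S_0=V[x_1,x_2,F]$, which contains $f$. The prime $P_i$ is extended from
$S_0/\langle f \rangle$, so by flatness $P_i^{(m)}$ is as well. Its
projective dimension over $S$ is thus at most $\gldim(S_0)=4$, and
$\pd(S/L) \leq 5$.

{\bf Case 3:} {\em $f$ has rank at most four.} After a change of
coordinates over $V$, both $f$ and $g$ lie in $S_0=V[x_1,\dots,x_8]$. If
$h \in \langle x_1,\dots,x_8 \rangle$, then $f$, $g$ and $h$ can be written
in sixteen variables, so $\pd(S/I) \leq 17$. Suppose that this is not the
case. The associated primes of $\langle f,g \rangle$ are homogeneous and
extended from $S_0$. Those that do not contain $\pi$ lie in
$\langle x_1,\dots,x_8 \rangle$, and so do not contain $h$. If no associated
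prime contains $\pi$, then $L=\langle f,g \rangle$ and we are done. This
applies when $f=\ell\ell_1$ and $g=\ell\ell_2$ have a common factor, as then
$S/\langle f,g \rangle$ is an extension of $S/\langle \ell \rangle$ by
$S/\langle \ell_1,\ell_2 \rangle$.

Otherwise $\langle f,g \rangle$ is unmixed of height two, and has exactly
one associated prime containing $\pi$. This is
$P=\langle \pi,\ell \rangle$, where $\overline{\ell}$ is the common factor
of $\overline{f}$ and $\overline{g}$. Since $\overline{f}$ is squarefree,
$S_P/\langle f \rangle$ is a discrete valuation ring with uniformizer $\pi$.
So $L$ is the intersection of the other primary components of
$\langle f,g \rangle$ with $\langle f,\pi^m \rangle S_P \cap S$ for some
$m \geq 0$. All of these ideals are extended from $S_0$. Hence so is $L$,
and $\pd(S/L) \leq 9$.
\end{proof}

\begin{theorem} \label{t:classification}
Fix positive integers $r$ and $d$. The projective dimension of
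$\Z[x_1,\dots,x_n]/I$ is bounded, as $n$ varies and $I$ ranges over ideals
generated by $r$ forms of degree at most $d$, if and only if $r \leq 2$, or
$d=1$, or $(r,d)=(3,2)$.
\end{theorem}

\begin{proof}
If $r \leq 2$ the projective dimension is at most two, as $\Z[x]$ is a
unique factorization domain. If $d=1$, the generators involve at most $r$
variables after a change of coordinates over $\Z$, so it is at most $r+1$.
The case $(3,2)$ is Proposition~\ref{p:quadrics}. In all other cases either
$r \geq 3$ and $d \geq 3$, or $r \geq 4$ and $d \geq 2$, and there is no
bound by Theorem~\ref{t:counter}.
\end{proof}

\end{document}
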